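\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\Uw}{\mathscr U_0}
\newcommand{\Sea}{\mathscr S_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title{Widths and distribution of resonances\\ at the saddle energy of a well in an island}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semi-classical Schr\"odinger operator in dimension $n\ge2$ whose potential well touches the sea at a saddle point. Sj\"ostrand and Zerzeri proved that, within distance $\eps$ of the critical energy, few resonances have a width comparable to $\eps$. We prove that there are none: all widths are at most $(\pi+o(1))\eps/|\ln\eps|$, and the constant $\pi$ is optimal. We also obtain the Weyl law with a power saving in the remainder, and the asymptotics of the sum of the widths. The results are uniform for $h\ll\eps\ll1$.
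\end{abstract}

\noindent{\small{\bf 2020 Mathematics Subject Classification.} 35B34, 35J10, 35P20, 81Q20.\\
{\bf Key words and phrases.} Resonances, saddle point, resonance-free region, Weyl law, complex distortion.}

\tableofcontents

\section{Introduction and main results}\label{int}

Let $P=-h^2\Delta+V$ and $p=\xi^2+V(x)$, where $V\in C^\infty(\R^n;\R)$ and $n\ge2$. We work in the setting of Sj\"ostrand and Zerzeri \cite{SZe}, with the critical energy placed at $0$:
\begin{itemize}
\item[(H1)] $V$ extends holomorphically to a set $\{|\Re x|>C,\ |\Im x|<|\Re x|/C\}$, and tends to a negative constant $-E_0$ at infinity in that set.
\item[(H2)] $\{V<0\}$ has two components, a bounded well $\Uw$ and an unbounded sea $\Sea$. Their closures meet only at $0$, and $V$ is analytic near $\overline\Sea$.
\item[(H3)] $0$ is a non-degenerate critical point of signature $(n-1,1)$.
\item[(H4)] The only bounded $H_p$-trajectory in $p^{-1}(0)$ over $\overline\Sea$ is the point $(0,0)$.
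\item[(H5)] $dV\ne0$ on $\partial\Uw\setminus\{0\}$.
\end{itemize}
As is implicit in \cite{SZe}, $V>0$ outside $\overline\Uw\cup\overline\Sea$. Resonances are counted with multiplicity. We define them by complex distortion, which is equivalent to the definition of \cite{HeSj}, see \cite{HeMa}. We call $|\Im z|$ the width of the resonance $z$.

Let the $x_n$-axis be the negative eigendirection of $V''(0)$, pointing to the sea. For small real $E$, let $\omega(E)$ be the volume of the part of $\{p\le E\}$ lying over a small neighborhood of $\overline\Uw$, from which the points near $0$ with $x_n\ge0$ are removed. This is the $C^1$ function of \cite[Appendix B]{SZe}.

At negative energies the well and the sea are separated, and the resonances are exponentially close to the eigenvalues of a self-adjoint operator \cite{HeSj,CDKS}. At the critical energy, \cite[Theorem 1.1]{SZe} states the following, for $C_0>0$, $0<\delta\le\frac12$, $\eps\le\eps(\delta)$ and $h\le h(\delta,\eps)$:
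\begin{align}
&]-C_0\eps,\eps[+i]-\eps,-\delta\eps[\ \text{ contains }\cO_\delta(\eps^nh^{-n})\text{ resonances},\label{SZA}\\
&]a,b[+i]-\delta\eps,0]\ \text{ contains }(2\pi h)^{-n}\big(\omega(b)-\omega(a)+\cO(\delta|\ln\delta|\eps)\big)\text{ resonances},\label{SZB}
\end{align}
where $-C_0\eps<a<b<\eps$. We know of no later improvement.

\begin{theo}\label{main}
Assume (H1)--(H5). There are $r_0,C>0$ with the following properties, where $\Res(a,b)$ denotes the family of resonances with $|z|<r_0$ and $a<\Re z<b$.
\begin{itemize}
\item[(A)] For every $\kappa>\pi$ there is $C_\kappa$ such that, if $C_\kappa h\le\eps\le1/C_\kappa$, every resonance with $|z|<r_0$ and $\Re z\le\eps$ satisfies
\[
-\frac{\kappa\,\eps}{|\ln\eps|}<\Im z\le0 .
\]
\item[(B)] Let $h\le\eps\le1/C$ and $-\eps\le a<b\le\eps$. Then
\begin{equation}\label{B1}
\#\Res(a,b)=(2\pi h)^{-n}\Big(\omega(b)-\omega(a)+\cO\big(\eps^{\frac{n+1}2}+h\big)\Big).
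\end{equation}
For every $\lambda\ge1$ the remainder is $\cO(\lambda\eps^n+h)$, provided that $a$ and $b$ avoid a set of measure at most $\eps/\lambda$. This set depends on $h,\eps,\lambda$. The implicit constants depend only on $V$.
\item[(C)] When $\eps\to0$ and $h/\eps\to0$, we have uniformly for $-\eps\le a<b\le\eps$,
\[
\sum_{z\in\Res(a,b)}|\Im z|=(2\pi h)^{-n}\Big(\nu\int_a^bE_+^n\,dE+o(\eps^{n+1})\Big),\qquad
\nu=\frac{\pi^n}{2\,n!\,|\det\frac12V''(0)|^{1/2}} .
\]
\end{itemize}
\end{theo}

Thus the rectangle in \eqref{SZA} contains no resonance at all. In \eqref{SZB} one may take $\delta=4/|\ln\eps|$ and replace the remainder by that of \eqref{B1}, which has the usual sharp order $\cO(h)$ when $\eps\le h^{2/(n+1)}$. By (B) and (C), the mean width at a small energy $E\gg h$ is asymptotic to $\nu E^n/\omega'(0)$, whatever the dynamics in the well. This is much smaller than the bound in (A). Nevertheless that bound is attained, in particular in the regime of \cite{SZe}.

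\begin{theo}\label{sharp}
For every $n\ge2$ there is a potential satisfying (H1)--(H5) for which
\[
\max_{z\in\Res(-\eps,\eps)}|\Im z|=(\pi+o(1))\frac{\eps}{|\ln\eps|},\qquad\eps\to0,
\]
uniformly for $0<h\le\eps^2$.
\end{theo}

We do not know whether the remainder $\cO(\eps^n+h)$ holds for all $a,b$, and we do not claim that the exponent in \eqref{B1} is optimal.

In dimension one, quantization rules at a barrier top are due to Fujii\'e and Ramond \cite{FR1,FR2}, and they suggest the shape of the region in (A). Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ} describe the resonances at distance $\cO(h)$ from the critical energy in any dimension, when the critical point is a local maximum and the trapped set is homoclinic. Here the critical point is a saddle and the trapped set has full dimension in the energy surface. Part (C) is a rigorous instance of the Moldauer--Simonius relation of nuclear physics, which expresses the mean width through transmission coefficients. See \cite{FS,Fy} for that relation in random models.

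\section{Outline}\label{out}

In Section \ref{red} we reduce the problem to a Dirichlet problem near the well, up to an exponentially small error. Near the saddle, $x_n$ runs along a complex curve which we remain free to choose. The sea is treated with an escape function and phase space weights, as in \cite{HeSj,GeSj,SZe}. The estimate that we need is proved in Appendix \ref{app}.

Part (A) is proved in Section \ref{free}. We let the curve leave the real axis far inside the well and pass above the complex turning point $x_n=i\sqrt\eps$. It is a canonical path in the sense of the complex WKB method \cite{Fe}, and it is so for all transversal energies at once. We can therefore replace WKB solutions by a quadratic form estimate with a multiplier, which needs no separation of variables. To clear the turning point, $|\Re x_n|\,\Im x_n$ has to reach $\pi\eps/4$. It may grow by $|\Im z|/2$ per unit of $\ln|x_n|$, and $|\ln\eps|/2$ units are available. This explains the constant $\pi$.

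In Sections \ref{ref} and \ref{det} we compare the resonances with the eigenvalues of a self-adjoint operator through a relative determinant. This strategy is that of \cite{SZe}. The new point is that the logarithm of the determinant has a harmonic majorant of size $(\eps/h)^n$ all the way to the real axis, which gives (B). In Section \ref{end} we compute the limit of this logarithm at some points with $\Re z<0$. By (A) the limit continues harmonically to both half-planes, and its jump across the positive axis gives (C). Theorem \ref{sharp} is proved in Section \ref{ex}.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and
\[
L=|\ln\eps|,\qquad N=(\eps/h)^n .
\]

\section{Escape functions and reduction to the island}\label{red}

The statements are invariant under a dilation of $x$ with the corresponding change of $h$. So we may assume that
\begin{equation}\label{norm}
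V=q(x')-x_n^2+V_3(x),\qquad q(x')=\sum_{j<n}\lambda_j^2x_j^2,\quad\lambda_j>0,\quad V_3=\cO(|x|^3).
\end{equation}

\subsection{The escape function}
Let $\Sigma$ be the part of $p^{-1}(0)\setminus\{(0,0)\}$ over $\overline\Sea$. Put $v_1(x)=(\varrho(x)x',x_n)$ with $\varrho=|x|^2/(1+|x|^2)$. Near $(0,0)$ we have $|(x,\xi)|\le Cx_n$ on $\Sigma$, so
\begin{equation}\label{esc0}
H_p(v_1\cdot\xi)=2\xi_n^2+2x_n^2+\cO(|(x,\xi)|^3)>0
\end{equation}
there. At infinity in $\Sigma$, $H_p(v_1\cdot\xi)\to2E_0$.

We correct this function as in the appendix of \cite{GeSj}. By (H4), each $\rho$ in the compact subset of $\Sigma$ where $H_p(v_1\cdot\xi)\le0$ escapes to infinity in one of the time directions $\pm$. Let $\varphi\ge0$ be supported close to $\rho$, with $\varphi(\rho)>0$. Then $g=\pm\int_0^\infty\varphi\circ\exp(\mp sH_p)\,ds$ is bounded, is supported in a thin tube around the escaping half-trajectory, and satisfies $H_pg=\varphi$. Take a large multiple of a finite sum of such functions and cut it off where $|x|\asymp R\gg1$. This produces an error $\cO(1/R)$ in that region only. We get $G\in C_0^\infty(\R^{2n};\R)$ with $H_p(v_1\cdot\xi+G)>0$ on $\Sigma$. The $x$-projection $K$ of $\supp G$ is disjoint from $\overline\Uw$, and $V$ is analytic near $K$.

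\subsection{Domains and contours}
Fix $C_1$ with $q(x')\ge40$ for $|x'|\ge C_1$. For a small fixed $r>0$, put
\[
\cB=\{|x'|<2C_1r,\ |x_n|<3r\},\qquad\cB'=\{|x'|<4C_1r,\ |x_n|<3r\}.
\]
In $\cB'$ we have $V\ge q/2-2x_n^2$, so $V\ge2r^2$ where $|x'|\ge C_1r$. Let $\Omega$ be the union of $\cB$ and a small neighborhood of $\overline\Uw\setminus\cB$, and let $\Omega'=\Omega\cup\cB'$. We may assume that $\overline{\Omega'}\cap K=\emptyset$. Define a continuous function $t$ on $\Omega'$ by $t=x_n$ in $\cB'$ and $t=-3r$ elsewhere. Put $\Omega_\pm=\Omega\cap\{\pm t>0\}$, so that $\omega(E)$ is the volume of $\{p\le E\}$ over $\Omega_-$. Choose $0\le W\in C_0^\infty(\Omega)$ with
\[
V+W>0\quad\text{on }\overline{\Omega'}\cap\{t\le2r\}.
\]

We modify $v_1$ away from $K$ in three steps. First we cut off $\varrho$ at scale $r$ so that it vanishes on $\cB'$; this preserves \eqref{esc0}. Next we make $\varrho$ equal to $1$ far away. Finally we multiply the field by a cutoff supported in the region of analyticity and equal to $1$ near $K$ and near $\overline\Sea\setminus\{x\in\cB;\,x_n<r\}$. On $\Omega'$ we take this cutoff to be a non-decreasing function of $t$, equal to $0$ for $t\le0$ and to $1$ for $t\ge r/2$. The resulting field $v$ equals $x$ near infinity and $f_0(t)e_n$ on $\Omega'$, where $f_0(t)=t$ for $t\ge r/2$. Moreover
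\begin{equation}\label{esc}
H_p(v\cdot\xi+G)\ge c\quad\text{where }|p+W|\le c .
\end{equation}
Indeed, outside $\supp W$ the zeros of $p+W$ belong to $\Sigma$, while $H_p(x_n\xi_n)\ge c$ for all $\xi$ over $\cB\cap\{x_n\ge2r\}$.

Let $\theta>0$ be small and fixed. We call $f\in C^\infty(\R)$ \emph{admissible} if
\[
0\le f'\le1,\qquad f(t)=0\ \text{ for }t\le-r,\qquad f(t)=\theta t\ \text{ for }t\ge r .
\]
It may depend on $h$ and $\eps$. Let $\widetilde\chi(x')\in[0,1]$ be supported in $|x'|<3C_1r$ and equal to $1$ for $|x'|\le2C_1r$. Let $P_f$ be the restriction of $P$ to the contour
\[
\Gamma_f(x)=x+i\theta v(x)+i\,1_{\cB'}(x)\,\widetilde\chi(x')\,(f-\theta f_0)(x_n)\,e_n .
\]
For $z$ near $0$, $P_f-z:H^2\to L^2$ is Fredholm of index $0$. Its eigenvalues near $0$ are the resonances, with the same multiplicities. This is standard for $f=\theta f_0$. For other $f$ it follows from the deformation lemma \cite[Lemma 3.1]{SZw}: solutions extend holomorphically along a compactly supported deformation of totally real contours on which the operator stays elliptic. Ellipticity is checked in the proof below.

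Let $Q_f$ be the Dirichlet realization of $P_f$ in $\Omega$. It equals $P$ outside $\cB$, and in $\cB$
\begin{equation}\label{Qf}
Q_f=-h^2\Delta_{x'}+\big(\gamma'(t)^{-1}hD_t\big)^2+V(x',\gamma(t)),\qquad\gamma(t)=t+if(t).
\end{equation}
Put $J=1+i\theta$, $\tau=2/\theta$ and $\mu=1+i\tau$. Since $\Im V_3(x',Jt)=\cO(\theta|x|^3)$, we have in $\cB'$
\begin{equation}\label{mu}
\Re(\mu J^{-2})\ge4,\qquad\Re(-\mu J^2)\ge3,\qquad\Re\big(\mu V(x',Jt)\big)\ge\tfrac12q(x')+2t^2 .
\end{equation}

Multiplicities for holomorphic Fredholm families are those of \cite{GS}. They are unchanged under multiplication by invertible holomorphic families and under passage to a Schur complement.

\begin{prop}\label{reduc}
There is $r_1>0$ such that, for small $h$ and every admissible $f$, the resonances in $|z|<r_1$ are, with multiplicity, the points where $Q_f-z+\cR_f(z)$ is not invertible. Here $\cR_f(z)$ is a holomorphic family of bounded operators on $L^2(\Omega)$, and $\|\cR_f(z)\|\le Ce^{-c/h}$ uniformly in $f$.
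\end{prop}

\begin{proof}
Write $\|u\|_{1,\Omega'}^2=\int_{\Omega'}(|h\nabla u|^2+|u|^2)$.

\emph{Step 1: the contour $f=\theta f_0$.} We apply Lemma \ref{fbi} to $P_f+W$. At the point $\rho+\theta\nabla G+i\theta H_G$, its principal symbol has real part $p+W+\cO(\theta)\langle\xi\rangle^2$ and imaginary part $-\theta H_p(v\cdot\xi+G)+\cO(\theta^2)\langle\xi\rangle^2$. By \eqref{esc} its modulus is at least $c\theta\langle\xi\rangle^2$. Hence $\|\langle\xi\rangle^2\cT u\|\le C\|\cT(P_f+W-z)u\|$ for small $z$ and $h$. Since $G=0$ over a neighborhood of $\overline{\Omega'}$, \eqref{planch} gives $\|u\|_{1,\Omega'}\le C\|\langle\xi\rangle^2\cT u\|$. It also gives $\|\cT g\|\le C\|g\|$ when $g$ is supported in $\overline{\Omega'}$ and $\theta$ is small. Thus
\begin{equation}\label{ext}
\|u\|_{1,\Omega'}\le C\|g\|\quad\text{if }u\in H^2,\quad(P_f+W-z)u=g,\quad\supp g\subset\overline{\Omega'}.
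\end{equation}

\emph{Step 2: coercivity.} Let $f$ be admissible. On $\Omega'$ we have $\Gamma_f=(x',x_n+i\widetilde f(x))$, with $0\le\partial_n\widetilde f\le1$ and $|\widetilde f|+|\nabla_{x'}\widetilde f|=\cO(\theta)$. Put $j=1+i\partial_n\widetilde f$. Then
\[
jP_f=\sum hD_k\,a_{kl}\,hD_l+j\,V\circ\Gamma_f,\qquad(a_{kl})=\mathrm{diag}(j,\dots,j,j^{-1})+\cO(\theta).
\]
So $\Re(a_{kl})\ge1/3$, and $\Re\big(j(V\circ\Gamma_f+W)\big)\ge c$ for $t\le2r$. For $t\ge r$ we have $j=J$, and by \eqref{mu} the multiplier $\mu$ also gives positivity. Let $m=j$ for $t\le r$ and $m=\mu$ for $t\ge2r$, with a fixed smooth convex interpolation in between. Derivatives of $m/j$ contribute $\cO(h)$, so for small $z$ and $h$,
\begin{equation}\label{coer}
\Re\langle m(P_f+W-z)u,u\rangle\ge c\|u\|_{1,\Omega'}^2,\qquad u\in H_0^1(\Omega').
\end{equation}

\emph{Step 3: gluing.} Let $\chi\in C_0^\infty(\cB')$ equal $1$ near $\{|x'|\le3C_1r,\ |x_n|\le r\}$. Apply \eqref{coer} to $\chi u$ and Step 1 to $(1-\chi)u$. The commutator is $\cO(h)\|u\|_{1,\Omega'}$, so \eqref{ext} holds for all admissible $f$, uniformly. If $g=0$, then $u=0$ in $\Omega'$, and hence $u=0$ by Step 1. Thus $R=(P_f+W-z)^{-1}$ exists. So does $R_\Omega=(Q_f+W-z)^{-1}$, by \eqref{coer}.

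Let $1_W$ be the indicator function of $\supp W$. For $g=1_Wg$, the function $w=(R-R_\Omega)g$ solves the homogeneous equation in $\Omega$, and $\|w\|_{1,\Omega}\le C\|g\|$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $\supp W$. Take $\varphi$ with small gradient, equal to $0$ on $\supp\nabla\chi$ and to a positive constant on $\supp W$. The estimate \eqref{coer} persists after conjugation by $e^{\varphi/h}$. Applied to $e^{\varphi/h}\chi w$, it shows that $\mathcal D=1_W(R-R_\Omega)1_W=\cO(e^{-c/h})$.

Put $W_z=(1-W\mathcal D)^{-1}W$ and $\cR_f=W-W_z$. Then
\begin{gather*}
(P_f-z)R=1-WR,\qquad(Q_f-z+\cR_f)R_\Omega=1-W_zR_\Omega,\\
1-WR1_W=(1-W\mathcal D)(1-W_zR_\Omega1_W).
\end{gather*}
The two operators in the first line are triangular with respect to $1_W$ and $1-1_W$. Their non-trivial diagonal blocks are related by the second line. The result follows.
\end{proof}

\section{Deformation above the turning point}\label{free}

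\begin{prop}\label{half}
Let $\kappa>\pi$ and $C_\kappa h\le\eps\le1/C_\kappa$, with $C_\kappa$ large. There are an admissible $f$ and a Lipschitz function $m(t)=\cO_\kappa(1)$ such that
\[
\Re\langle m(Q_f-z)u,u\rangle\ge c_\kappa\frac\eps L\|u\|^2\quad\text{for }u\in H_0^1(\Omega),\quad\Re z\le\eps,\quad\Im z=-\frac{\kappa\eps}L .
\]
\end{prop}

\begin{proof}
We shall have $\Re m>0$, so it suffices to treat $z=\eps-iy$ with $y=\kappa\eps/L$. Put $\alpha=\Re(m\gamma'^{-2})$. By \eqref{Qf}, the left hand side equals
\[
\int_\Omega\Re m\,|h\nabla_{x'}u|^2+\alpha|h\partial_nu|^2+\Re\Big(h\Big(\frac m{\gamma'}\Big)'\frac{h\partial_nu}{\gamma'}\,\overline u\Big)+\Re\big(m(V\circ\Gamma_f-z)\big)|u|^2 .
\]
It is therefore enough to arrange that $\Re m>0$, $\alpha>0$ and
\begin{equation}\label{goal}
\Re\big(m(V\circ\Gamma_f-z)\big)-\frac{h^2|(m/\gamma')'|^2}{4\alpha}\ge c_\kappa\frac\eps L .
\end{equation}

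Choose $a\in]\pi/4,1[$ with $4a<\kappa$. Choose a smooth non-decreasing function $\phi_0$ with $4a\sup\phi_0'<\kappa$, equal to $0$ near $]-\infty,0]$ and to $1$ near $[1,\infty[$. Let $\sigma>0$ be small, with $4\sigma\le\kappa-4a\sup\phi_0'$, and let $R$ be large.

\emph{Step 1: the region $-r\le t\le-R\sqrt\eps$.} Write
\[
s=-t,\qquad\beta=\eps/s^2\le R^{-2},\qquad\phi=\phi_0(2|\ln s|/L),\qquad\dot\phi=\phi_0'(2|\ln s|/L),
\]
and set
\begin{equation}\label{outer}
f=\frac{a\eps}s\,\phi\,(1-\beta),\qquad\alpha=\beta^2+\frac{\sigma\beta}L,\qquad m=\gamma'^2(\alpha-i).
\end{equation}
This agrees with the definition of $\alpha$. For some $c>0$ we have $\phi=0$ when $s\ge\eps^c$, and $\phi=1$ when $\beta\ge\eps^c$. Differentiating with respect to $t$, we get
\[
f'=a\beta\Big(\phi(1-3\beta)+\frac{2\dot\phi}L(1-\beta)\Big)\ge0,\qquad\Re m=2f'+\alpha(1-f'^2)>0,\qquad\Im m=-1+\cO(\beta^2).
\]
Also $\Re(\gamma^2+z)=s^2(1+\beta+\cO(\beta^2))$ and $\Im(\gamma^2+z)=-2sf-y$. Hence
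\begin{align}
-\Re\big(m(\gamma^2+z)\big)&=-(2f'+\alpha)s^2(1+\beta)+2sf+y+\cO(\eps\beta^2)\notag\\
&=\eps\Big((2a\phi-1)\beta+\frac{\kappa-4a\dot\phi-\sigma(1+\beta)}L+\cO(\beta^2)\Big)\ \ge\ \eps\Big(\frac\beta2+\frac\sigma L\Big).\label{mainterm}
\end{align}
In the last step we used that $2a-1>\pi/2-1>1/2$, and that $\beta=o(1/L)$ where $\phi\ne1$.

Next, $(m/\gamma')'=\cO(\beta/s)$ and $\alpha\ge\beta^2$. So the second term in \eqref{goal} is $\cO(h^2/s^2)=\cO((h/\eps)^2)\eps\beta$.

It remains to treat $q+V_3$. Since $V_3$ is real on the real domain, $|\Im V_3(x',\gamma)|\le Cf|x|^2$. Also $f\le s\Re m$. Hence
\[
\Re\big(m(q+V_3(x',\gamma))\big)\ge\Re m\,\big(q(x')-C|x'|^3-Cs^3\big)\ge-Cs^3\Re m\ge-Cr\eps\Big(\beta+\frac\sigma L\Big)-\cO(\eps^{1+c}).
\]
Here $C$ depends only on $V$, so we may assume that $r$ was chosen with $Cr<1/8$. This proves \eqref{goal} in the present region.

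\emph{Step 2: the region $t\le-r$.} Here $f=0$, and we keep $m=\alpha-i$ equal to its value at $t=-r$. Then $\Re(m(V-z))\ge y-C\alpha\ge y/2$, if $\sigma$ is small enough.

\emph{Step 3: a profile near the turning point.} We construct smooth functions $f_*,m_*$ on $\R$, independent of $\eps$ and $h$, such that $0\le f_*'\le1$ and, with $\gamma_*=t+if_*$,
\begin{equation}\label{star}
\Re m_*>0,\qquad\Re(m_*\gamma_*'^{-2})>0,\qquad\Re\big(m_*(\gamma_*^2+1)\big)<0 .
\end{equation}
For $t\le-R$ we take $f_*=a(1-t^{-2})/|t|$ and $m_*=\gamma_*'^2(t^{-4}-i)$. Then \eqref{star} holds by the computation \eqref{mainterm} with $\phi=1$ and $L=\infty$. For large $t$ we take $f_*=\theta t$ and $m_*=\mu$, and \eqref{star} holds by \eqref{mu}.

The conditions \eqref{star} are open and convex in $m_*$. By a partition of unity, it suffices to extend $f_*$ so that they can be met at each point. This is the case exactly when $w=\gamma_*^2+1$ lies outside the closed convex cone generated by $1$ and $\gamma_*'^{-2}$. For $t\ge0$ this condition is automatic if $f_*>1$, since then $0<\arg w\le\pi$. For $t<0$ and $f_*>0$, write $\arg w=-\psi$ with $0<\psi<\pi$. The condition becomes
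\begin{equation}\label{slope}
0\le f_*'<\tan(\psi/2).
\end{equation}
Note that $\tan(\psi/2)<1$ as long as $f_*\le1$.

The graphs of the solutions of $f'=\tan(\psi/2)$ are level curves, in the second quadrant, of $\Im\Phi$, where $\Phi(\gamma)=\int_0^\gamma(1+\zeta^2)^{1/2}d\zeta$. On the segment $[0,i]$,
\[
\Im\Phi\le\int_0^1(1-s^2)^{1/2}ds=\frac\pi4 .
\]
On the other hand $\Im\Phi(\gamma_*(-R))\to a>\pi/4$ as $R\to\infty$. So for large $R$ the solution issued from $\gamma_*(-R)$ cannot reach $[0,i]$, and it crosses the height $1$ at some $t<0$. By continuous dependence, the same holds for the solution of $f_*'=\vartheta(t)\tan(\psi/2)$, if $0\le\vartheta<1$ is close to $1$ in $L^1$ until just after the crossing. We choose $\vartheta$ near $-R$ so that $f_*$ is smooth there, and let $\vartheta$ vanish shortly after the crossing. Then $f_*$ satisfies \eqref{slope} and becomes a constant $>1$ before $t=0$. We join this constant smoothly to the line $\theta t$ where the two meet.

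\emph{Step 4: the region $t\ge-R\sqrt\eps$.} Put $f(t)=\sqrt\eps f_*(t/\sqrt\eps)$, which continues \eqref{outer} to an admissible function. Put $m(t)=m_*(t/\sqrt\eps)$, with a correction of size $\cO(1/L)$ near $t/\sqrt\eps=-R$ that makes $m$ continuous. For $t\ge R'\sqrt\eps$ with $R'$ large, \eqref{goal} follows from \eqref{mu}. For $-R\le t/\sqrt\eps\le R'$, \eqref{star} gives $\Re m\ge c$, $\alpha\ge c$ and $-\Re(m(\gamma^2+z))\ge c\eps$. The second term in \eqref{goal} is $\cO(h^2/\eps)$. Finally $V_3(x',\gamma)=V_3(x',0)+\cO(\sqrt\eps(|x'|^2+\eps))$, where $V_3(x',0)$ is real and at least $-q(x')/2$. So $\Re(m(q+V_3))\ge-o(\eps)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (A)]
Since $\eps/L\ge h^2$, the term $\cR_f$ is negligible in Proposition \ref{half}. Hence there is no resonance with $|z|<r_1$ on the half-line $\Re z\le\eps$, $\Im z=-\kappa\eps/L$. Take first $\kappa=4$ and let the parameter increase from $\eps$ to $1/C_4$. This gives (A) for $\kappa\ge4$, with a suitable $r_0\le r_1$. For $\pi<\kappa<4$, the half-lines with parameter in $[\eps,2\eps]$ cover the remaining strip.
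\end{proof}

\section{Study of a self-adjoint reference operator}\label{ref}

In Sections \ref{ref}--\ref{end} we assume that $C_2h\le\eps\le1/C_2$, with $C_2$ large. We take $f(t)=\theta\sqrt h\,f_1(t/\sqrt h)$, where $f_1$ is smooth, $0\le f_1'\le2$, $f_1=0$ for $t\le0$ and $f_1=t$ for $t\ge1$. Put
\[
Q=\eps^{-1}Q_f,\qquad\cR(\zeta)=\eps^{-1}\cR_f(\eps\zeta),\qquad A=\Re(\mu Q),\qquad D=Q-A,
\]
in the sense of forms on $H_0^1(\Omega)$. Then $A$ is self-adjoint, $\eps A=P$ in $\Omega_-$, and the form $D$ is an integral over $\Omega_+$. We have $\Re(\mu\gamma'^{-2})\ge1$ and $h\gamma''=\cO(\sqrt h)$. Together with \eqref{mu}, this shows that the integrand of the quadratic form of $\eps A$ is at least
\begin{equation}\label{plus}
c\big(|h\nabla u|^2+|x|^2|u|^2\big)-Ch|u|^2\quad\text{on }\Omega_+ .
\end{equation}
Let $M=20|\mu|$ and $\Pi=1_{]-\infty,M]}(A)$. The rank of $\Pi$ is $\cO(h^{-n})$.

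Put $\ell=(\eps+|x|^2)^{1/2}$, and fix a small $\sigma>0$ such that $V+\eps\ge2\sigma\ell^2$ on $\partial\Omega_-$. Choose smooth functions $0\le\vartheta_j\le1$, $j\ge1$, supported in $]\sigma/2,\infty[$ and equal to $1$ on $[\sigma,\infty[$, with $\vartheta_{j+1}=1$ near $\supp\vartheta_j$. Define
\[
\chi_j=\vartheta_j\big((V+\eps)/\ell^2\big)\ \text{ on }\Omega_-,\qquad\chi_j=1\ \text{ elsewhere in }\Omega,\qquad\chi=\chi_1 .
\]
Then $\partial^\alpha\chi_j=\cO(\ell^{-|\alpha|})$. By \eqref{plus},
\begin{equation}\label{H}
H:=A+1+\eps^{-1}1_{\Omega_-}\big(\tfrac\sigma2\ell^2-V-\eps\big)_+\ \ge\ c\,\eps^{-1}(-h^2\Delta+\ell^2),
\end{equation}
and $H=A+1$ on $\supp\chi_j$. The form $D$ is bounded by that of $H$ and lives where $\chi=1$. Hence
\begin{equation}\label{D}
D=Z^*dZ,\qquad Z=H^{1/2}\chi,\qquad\|d\|\le C .
\end{equation}

\begin{lemma}\label{trace}
We have $\|Z(1+|A|)^{-1/2}\|\le C$, $\ \|H^{3/4}\chi\Pi\|\le C$ and $\|H^{3/4}\chi\Pi\|_{\tr}\le CN$.
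\end{lemma}

\begin{proof}
Let $T_j=H\chi_j-\chi_j(A+1)=\eps^{-1}[-h^2\Delta,\chi_j]$, so that $T_j=T_j\chi_{j+1}$. By \eqref{H}, $T_jH^{-1/2}$ is uniformly bounded. So are $H^{-1/2}T_j$ and $H^{-1/4}T_jH^{-1/4}$, by duality and interpolation. We have
\[
\|H^{1/2}\chi_2u\|^2=\Re\langle(A+1)u,\chi_2^2u\rangle+\eps^{-1}\|h(\nabla\chi_2)u\|^2\le C\|(1+|A|)u\|^2 .
\]
Since $H\chi=\chi(A+1)+T_1\chi_2$, we get $\|H\chi u\|\le C\|(1+|A|)u\|$. Interpolation with $\|\chi u\|\le\|u\|$ gives the first bound.

Duhamel's formula gives
\begin{equation}\label{duh}
\chi_j\Pi=e^{-H}\chi_je^{A+1}\Pi+\int_0^1e^{-sH}\,T_j\,\chi_{j+1}\Pi\,e^{s(A+1)}\Pi\,ds,
\end{equation}
where $\|e^{s(A+1)}\Pi\|\le e^{M+1}$. The norm $\|H^{3/4}e^{-sH}\|\le s^{-3/4}$ is integrable. Using in turn the bounds on $H^{-1/2}T_j$, $H^{-1/4}T_jH^{-1/4}$ and $T_jH^{-1/2}$, we see from \eqref{duh} that $H^{k/4}\chi_j\Pi=\cO_j(1)$ for $k=1,2,3$.

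Let $\|\cdot\|_{(p)}$ be the Schatten norm. By \eqref{H} and comparison with the harmonic oscillator, $\tr e^{-sH}\le CNs^{-n}$. Hence $\|H^{3/4}e^{-sH}\|_{(p)}\le CN^{1/p}s^{-3/4-n/p}$, which is integrable for $p=5n$. By \eqref{duh} and H\"older's inequality, the bounds $\|H^{3/4}\chi_j\Pi\|_{(p)}\le C_jN^{1/p}$ for all $j$ pass from $1/p=k/(5n)$ to $1/p=(k+1)/(5n)$. After $5n$ steps we reach $p=1$.
\end{proof}

We use the sharp local Weyl law in the form given by Sobolev \cite[Theorem 4.1]{So}. Let $\mathcal A$ be a self-adjoint semibounded operator that acts as $-h^2\Delta+U$ on $C_0^\infty(B(0,4))$, where $U$ is smooth and $|U|+|\nabla U|\ge c$ in that ball. Then for $\psi\in C_0^\infty(B(0,1/2))$ and bounded $h$,
\begin{equation}\label{loc}
\tr\big(\psi1_{]-\infty,0]}(\mathcal A)\big)=(2\pi h)^{-n}\iint_{\xi^2+U\le0}\psi\,dx\,d\xi+\cO(h^{1-n}).
\end{equation}
The constant depends only on $c$ and on bounds for the derivatives of $U$ and $\psi$.

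\begin{prop}\label{weyl}
For $|E|\le8\eps$, the number of eigenvalues $\le E$ of $\eps A$ is $(2\pi h)^{-n}\omega(E)+\cO(N+h^{1-n})$.
\end{prop}

\begin{proof}
We use Ivrii's multiscale method \cite{Iv}. Insert $1=\chi^2+(1-\chi^2)$ in the trace of the spectral projection. The first term contributes $\cO(N)$, by Lemma \ref{trace}. Its contribution to $\omega(E)$ is $\cO(\eps^n)$, since $V+\eps\ge\sigma\ell^2/2$ on $\Omega_-\cap\supp\chi$.

On $\supp(1-\chi^2)$ we have $V+\eps\le\sigma\ell^2$. Near $0$ this forces $x_n\le-c\ell$, so that $|\nabla V|\ge c\ell$. Away from $0$ we use (H5). Thus this support is covered, with bounded overlap, by balls $B(x_k,c\ell_k)$, $\ell_k=\ell(x_k)$, whose enlargements lie in $\Omega_-$ and satisfy $|V-E|+\ell_k|\nabla V|\ge c\ell_k^2$. We rescale each ball to unit size and divide $\eps A-E$ by $\ell_k^2$. Then \eqref{loc} applies to a subordinate partition of unity, with semi-classical parameter $\asymp h/\ell_k^2$. The errors add up to
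\begin{equation}\label{errs}
\cO(h^{1-n})\int_\Omega\ell^{\,n-2}dx=\cO(h^{1-n}).\qedhere
\end{equation}
\end{proof}

Let $\zeta_\pm=-1\pm i/(4\tau)$, and let $\mathcal Z$ be the union of the two discs $|\zeta-\zeta_\pm|<1/(8\tau)$.

\begin{lemma}\label{base}
For $\zeta\in\mathcal Z$ we have $\|(Q-\zeta+\cR(\zeta))^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Let $g=\min(1,(1+4t/\sqrt\eps)_+)$ and $m=g^2\mu\pm i(1-g^2)$, with the sign of $\Im\zeta$. Then $\Re m=g^2$, $|m'|\le Cg/\sqrt\eps$ and $-\Re(m\zeta)\ge g^2/2+(1-g^2)/(8\tau)$. On $\Omega_-\cap\supp g$ we have $V\ge-\eps/8$. On $\Omega_+$ we have $m=\mu$, and \eqref{plus} applies. Integrating by parts as in Proposition \ref{half}, we get
\[
\Re\langle m(Q-\zeta)u,u\rangle\ge\big(1/(8\tau)-Ch/\eps\big)\|u\|^2 .\qedhere
\]
\end{proof}

\section{Relative determinants}\label{det}

Write $\mathbb D_s=\{|\zeta|<s\}$ and $\mathbb D_s^\pm=\mathbb D_s\cap\{\pm\Im\zeta>0\}$. Let $\zeta\in\mathbb D_8$. On the range of $1-\Pi$ we have $\Re(\mu(Q-\zeta+\cR))\ge A/2$, by the choice of $M$. So the compression of $Q-\zeta+\cR$ to that range has an inverse $\widehat R$, with $\|A^{1/2}\widehat RA^{1/2}\|\le2$. By Lemma \ref{trace}, the operators $\widehat R$, $Z\widehat R$, $\widehat RZ^*$ and $Z\widehat RZ^*$ are uniformly bounded. The Schur complement on the range of $\Pi$ is
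\[
E_{-+}(\zeta)=A-\zeta+X(\zeta),\qquad X=\Pi(D+\cR)\Pi-\Pi(D+\cR)\widehat R(D+\cR)\Pi .
\]
By \eqref{D} and Lemma \ref{trace}, with $S=Z\Pi$,
\begin{equation}\label{X}
X=S^*(d-dZ\widehat RZ^*d)S+\cO(e^{-c/h}),\qquad\|S\|\le C,\quad\|S\|_{\tr}\le CN .
\end{equation}
Define
\[
F(\zeta)=\frac{\det E_{-+}(\zeta)}{\det\big((A-\zeta)|_{\mathrm{Ran}\,\Pi}\big)}=\det\big(1+X(A-\zeta)^{-1}\big).
\]
The zeros of the numerator are the resonances divided by $\eps$. Those of the denominator are the eigenvalues of $A$.

\begin{prop}\label{major}
There are harmonic functions $U_\pm\ge0$ on $\mathbb D_8^\pm$ such that
\[
\ln|F|\le U_\pm\le CN/|\Im\zeta|\quad\text{in }\mathbb D_8^\pm .
\]
Moreover $\ln|F|\ge-CN$ on $\mathcal Z$.
\end{prop}

\begin{proof}
We work on the range of $\Pi$. Put $\Xi=(S^*S)^{1/2}+h^n$. Then $\|\Xi\|\le C$ and $\tr\Xi\le CN$. By \eqref{X}, $X=\Xi B_0\Xi$ with $\|B_0\|\le C$. Hence $F=\det(1+B\mathcal M)$, where
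\[
B=\Xi^{1/2}B_0\Xi^{1/2},\qquad\mathcal M=\Xi^{1/2}(A-\zeta)^{-1}\Xi^{1/2},\qquad\tr BB^*\le CN .
\]
By the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
\[
|F|^2\le\det(1+BB^*)\det(1+\mathcal M^*\mathcal M).
\]
In $\mathbb D_8^\pm$ we have $\pm\Im\mathcal M\ge0$, and therefore $1\le1+\mathcal M^*\mathcal M\le(1\mp i\mathcal M)^*(1\mp i\mathcal M)$. So we can take $U_\pm=CN+\ln|\det(1\mp i\mathcal M)|$. The upper bound on $U_\pm$ follows from $\|\mathcal M\|_{\tr}\le CN/|\Im\zeta|$.

On $\mathcal Z$, $E_{-+}^{-1}=\Pi(Q-\zeta+\cR)^{-1}\Pi$ is bounded by Lemma \ref{base}. Hence $|1/F|=|\det(1-XE_{-+}^{-1})|\le e^{CN}$.
\end{proof}

\begin{prop}\label{count}
We have
\begin{equation}\label{L1}
\int_{-5}^5\big|\ln|F(x+iy)|\big|\,dx\le CN,\qquad0<|y|\le2 .
\end{equation}
There is a function $\Theta$ on $[-5,5]$, with $|\{|\Theta|>\lambda N\}|\le C/\lambda$ for all $\lambda>0$, and with the following property. For $a<b$ outside a finite set, the number of zeros minus the number of poles of $F$ in $\mathbb D_6\cap\{a<\Re\zeta<b\}$ is $\Theta(b)-\Theta(a)$.
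\end{prop}

\begin{proof}
Call a function on $\mathbb D_6^\pm$ \emph{tame} if it is the difference of two non-negative harmonic functions that are $\cO(N)$ at $\zeta_\pm$. We map the half-disc conformally to a disc. By the Herglotz representation, a tame function satisfies the bound in \eqref{L1}. By Kolmogorov's theorem \cite[Chapter III]{Ga}, the boundary values on $[-5,5]$ of its conjugate function, normalized to vanish at $\zeta_\pm$, satisfy the bound claimed for $\Theta$.

In $\mathbb D_6^+$ we have $F=e^{g_+}$, and $\Re g_+$ is tame by Proposition \ref{major}.

In $\mathbb D_8^-$, the function $U_--\ln|F|$ is non-negative, superharmonic and $\cO(N)$ at $\zeta_-$. It is therefore the sum of a non-negative harmonic function and the Green potential of the zeros of $F$. Let $\zeta_j=x_j-iy_j$ be the zeros in $\mathbb D_6^-$. The Green function of $\mathbb D_8^-$ at $(\zeta_-,\zeta_j)$ is at least $cy_j$, so
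\[
\textstyle\sum_jy_j\le CN .
\]
Write $F=e^{g_-}\prod_j(\zeta-\zeta_j)/(\zeta-\overline{\zeta_j})$ in $\mathbb D_6^-$. The Green function of the half-plane with pole $\zeta_j$ is $\ln|(\zeta-\overline{\zeta_j})/(\zeta-\zeta_j)|$. By the maximum principle, it exceeds that of $\mathbb D_8^-$ by a harmonic function with values in $[0,Cy_j]$. The potential of the remaining zeros is non-negative and harmonic in $\mathbb D_6^-$. Hence $\Re g_-$ is tame. The half-plane Green function has integral at most $2\pi y_j$ on every horizontal line, so \eqref{L1} follows.

We count the real zeros and poles in $]a,b[$ by the argument principle, applied just above and just below this interval. For real $x$,
\[
\arg(x-\zeta_j)=\pi1_{x<x_j}+\phi_j(x),\qquad\phi_j(x)=\arctan\frac{y_j}{x-x_j}.
\]
The first terms count the $\zeta_j$ with $a<x_j<b$. We obtain the stated formula with
\[
2\pi\Theta(x)=\Im g_-(x-i0)-\Im g_+(x+i0)+2\sum_j\phi_j(x)+\mathrm{const}.
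\]
Finally $\phi_j=\sin\phi_j\cos\phi_j+\cO(\sin^2\phi_j)$. So $|\sum_j\phi_j(x)|\le C|k(x)|$, where $k(\zeta)=\sum_jy_j/(\zeta-\zeta_j)$. In the upper half-plane $\Im k\le0$, and $k(\zeta_+)=\cO(N)$. Thus $\Im k$ is tame, and the bound on $\Theta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (B)]
We apply the preceding results with $\eps$ replaced by a large fixed multiple of itself. By (A), the resonances in $\Res(a,b)$ then correspond to zeros in $\mathbb D_6$. Propositions \ref{weyl} and \ref{count} give the remainder $\cO(\lambda\eps^n+h)$ for $a,b\in[-4\eps,4\eps]$ outside a set of measure at most $\eps/\lambda$.

Every point of $[-\eps,\eps]$ has non-exceptional points on both sides within distance $2\eps/\lambda$. The count is monotone in the interval and $\omega$ is Lipschitz. So for arbitrary $a,b$ the remainder is $\cO(\lambda\eps^n+h+\eps/\lambda)$. Taking $\lambda=\eps^{(1-n)/2}$ gives \eqref{B1}.
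\end{proof}

\section{End of the proof: the sum of the widths}\label{end}

We argue along a sequence with $\eps\to0$ and $\widetilde h=h/\eps\to0$, and we use $x/\sqrt\eps$ as the new variable. Locally in $x_n>0$, the $\widetilde h$-symbols of $Q$ and $A$ converge to the quadratic forms
\[
\mathfrak q=\xi'^2+q(x')+J^{-2}\xi_n^2-J^2x_n^2,\qquad\mathfrak a=\Re(\mu\mathfrak q).
\]
The form $\mathfrak a$ is positive definite. In $x_n<0$ both symbols converge to $\xi^2+q(x')-x_n^2$, and we let $\mathfrak q=\mathfrak a$ denote this function there.

\begin{lemma}\label{limit}
For $\zeta\in\mathcal Z$,
\[
N^{-1}\ln|F(\zeta)|\longrightarrow(2\pi)^{-n}\Re I(\zeta),\qquad I(\zeta)=\int_{x_n>0,\ \mathfrak a\le M}\log\frac{\mathfrak q-\zeta}{\mathfrak a-\zeta}\,d\rho .
\]
\end{lemma}

\begin{proof}
Let $e_\rho$, $\rho\in\R^{2n}$, be the normalized Gaussian coherent states with parameter $\widetilde h$, restricted to the dilated domain. For every trace class operator $Y$,
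\begin{equation}\label{coh}
(2\pi)^nN^{-1}\tr Y=\int\langle Ye_\rho,e_\rho\rangle\,d\rho .
\end{equation}
Say that a uniformly bounded sequence $Y$ \emph{has the symbol} $\mathfrak y$ if $\|(Y-\mathfrak y(\rho))e_\rho\|\to0$ and $\|(Y^*-\overline{\mathfrak y(\rho)})e_\rho\|\to0$ for almost every $\rho$. Such sequences form a $*$-algebra that is closed under uniform limits, and hence under continuous functional calculus.

Let $\rho=(x,\xi)$ with $x_n\ne0$, and let $\widetilde e_\rho$ be $e_\rho$ cut off to a small fixed neighborhood of $x$. Then $\widetilde e_\rho-e_\rho$, $(Q-\mathfrak q(\rho))\widetilde e_\rho$ and $(A-\mathfrak a(\rho))\widetilde e_\rho$ tend to $0$ in norm. The analogous statements hold for $Q^*$, $H$ and $\chi$. By the spectral theorem, $\Pi$ and $(A-\zeta)^{-1}$ have the symbols $1_{\mathfrak a\le M}$ and $(\mathfrak a-\zeta)^{-1}$. Compactly supported continuous functions of $H$ also have symbols. Since $H^{1/4}S$ is bounded, $S$ is a uniform limit of operators $g(H)\chi\Pi$ with such $g$. So $S$ has a symbol.

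With $w=(Q-\zeta+\cR)\widetilde e_\rho=(\mathfrak q(\rho)-\zeta)e_\rho+o(1)$, we have
\[
E_{-+}\Pi\widetilde e_\rho=\Pi w-\Pi(D+\cR)\widehat R(1-\Pi)w .
\]
If $\mathfrak a(\rho)<M$, then $(1-\Pi)w\to0$, so $Xe_\rho=(\mathfrak q-\mathfrak a)(\rho)e_\rho+o(1)$. If $\mathfrak a(\rho)>M$, then $Xe_\rho=X\Pi e_\rho\to0$. The same argument applies to $X^*$. Thus $X$ has the symbol $1_{\mathfrak a\le M}(\mathfrak q-\mathfrak a)$.

The operator $Y=1+X(A-\zeta)^{-1}$ and its inverse are uniformly bounded, by Lemma \ref{base}. Writing $\ln s=(s-1)g(s)$ with $g$ continuous, we get
\[
2\ln|F|=\tr\ln(Y^*Y)=\tr(XY_1)+\tr(X^*Y_2),
\]
where $Y_1,Y_2$ have symbols. We apply \eqref{coh}. On bounded sets of $\rho$, dominated convergence gives the integral of $2\cdot1_{\mathfrak a\le M}\ln|(\mathfrak q-\zeta)/(\mathfrak a-\zeta)|$. By \eqref{X} and the Cauchy--Schwarz inequality, it remains to show that
\begin{equation}\label{tight}
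\lim_{R\to\infty}\limsup\int_{|\rho|>R}\|Se_\rho\|^2d\rho=0 .
\end{equation}
The functions $\|Se_\rho\|^2$ and $\|S^*e_\rho\|^2$ are bounded and have the same integral and the same pointwise limit. So we may replace $S$ by $S^*$ in \eqref{tight}. Split $S=1_{H>R}S+1_{H\le R}S$. By Lemma \ref{trace}, the Hilbert--Schmidt norm of $H^{1/4}S$ is $\cO(N^{1/2})$, so the first part contributes $\cO(R^{-1/2})$. By \eqref{H}, $\int|\rho|^2|\langle u,e_\rho\rangle|^2d\rho\le CN^{-1}\|H^{1/2}u\|^2$. So the second part contributes $\cO(R^{-3/2})$.
\end{proof}

We now compute $I$. In $x_n>0$ we use polar coordinates in which $s=\mathfrak a$ and $d\rho=d(s^n)\,d\varsigma$. The ratio $w=\mathfrak q/\mathfrak a$ depends only on the angular variable, and $\Re(\mu w)=1$. Integrating by parts with the primitive $s^n-(\zeta/w)^n$, we get
\[
\int_0^M\log(sw-\zeta)\,d(s^n)=(\zeta/w)^n\log(-\zeta)+\text{a function holomorphic in }\mathbb D_8 .
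\]
The angular integral is found from a Gaussian integral:
\[
n!\,\mu^{-n}\int w^{-n}d\varsigma=\int_{x_n>0}e^{-\mu\mathfrak q}d\rho=\frac12\,\frac{\pi}{(\mu J^{-2})^{1/2}(-\mu J^2)^{1/2}}\prod_{j<n}\frac\pi{\mu\lambda_j}.
\]
The product of the two principal square roots is $-i\mu$. Hence $\int w^{-n}d\varsigma=i\nu$. With the real number $\nu_0=\int d\varsigma$, we obtain
\begin{equation}\label{I}
I(\zeta)=(i\nu-\nu_0)\zeta^n\log(-\zeta)+\text{a function holomorphic in }\mathbb D_8 .
\end{equation}
This continues $I$ to $\mathbb D_8\setminus[0,8[$. The function $u=(2\pi)^{-n}\Re I$ has the jump
\begin{equation}\label{jump}
u(x+i0)-u(x-i0)=(2\pi)^{1-n}\nu\,x_+^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (C)]
By (A), $N^{-1}\ln|F|$ is eventually harmonic near any compact subset of $\mathbb D_8^\pm$. By Proposition \ref{major} it is locally bounded above, and by Lemma \ref{limit} it converges to $u$ on $\mathcal Z$. Harnack's theorem and unique continuation show that it converges to $u$ locally uniformly in $\mathbb D_8^\pm$. By \eqref{L1} it also converges in $L^1([-5,5]+i[-2,2])$.

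Let $\varphi\in C_0^\infty(]-5,5[)$. Take a test function $\Psi$ supported in this rectangle and equal to $-y\varphi(x)$ for $|y|\le1$. It vanishes at the poles of $F$, which are real. By (A), Green's formula and \eqref{jump},
\[
\frac1N\sum_z\varphi\Big(\frac{\Re z}\eps\Big)\frac{|\Im z|}\eps=\frac1{2\pi N}\int\ln|F|\,\Delta\Psi\ \longrightarrow\ \frac1{2\pi}\int u\,\Delta\Psi=\frac\nu{(2\pi)^n}\int\varphi(x)\,x_+^n\,dx,
\]
where the sum runs over the resonances with $|z|<r_0$. The left hand side is the integral of $\varphi$ against a positive measure, and the limit measure has no atoms. So the convergence extends to indicator functions of subintervals of $[-1,1]$, uniformly. This is (C).
\end{proof}

\section{Optimality of the resonance-free region}\label{ex}

We prove Theorem \ref{sharp}. Write $s=|x|$ and put
\[
V^0=V_1(s)+\frac{g}{s^2},\qquad V_1(s)=-\Big(1-\frac1s\Big)^2\Big(1-\frac1{2s}\Big),\qquad g=1-\frac{x_n}{|x|}.
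\]
Let $V$ be smooth, equal to $V^0$ for $s\ge s_0$, and at least $V_1(s_0)$ for $s\le s_0$. The small number $s_0$ is chosen at the end.

The well lies in $\frac12<s<1$ and the sea in $s>1$. They touch only at the non-degenerate saddle $e_n$, which plays the role of $0$. On $\partial\Uw$ we have $g<2$, so $dg\ne0$ except at $e_n$ and $e_n/2$; and $V_1'(\frac12)\ne0$. On $p^{-1}(0)$ we have $H_p(x\cdot\xi)=-s^{-1}\partial_s(s^2V)>0$ for $s>1$. Hence (H1)--(H5) hold.

The singular operator $P^0=-h^2\Delta+V^0$ is the direct sum of the half-line operators
\[
-h^2\partial_s^2+U_\Lambda,\qquad U_\Lambda=V_1+\Lambda s^{-2},
\]
where $\Lambda$ runs over the eigenvalues of $-h^2\Delta_{S^{n-1}}+g+h^2(n-1)(n-3)/4$. For small $h$ these are positive, and the lowest one is $\cO(h)$. We first find a resonance of $P^0$ at the required place, and then show that it survives the smoothing.

\emph{Step 1: a resonance of $P^0$.} Take the lowest $\Lambda$. After shifts of size $\cO(h)$ in $s$ and in the energy, Sections \ref{red}--\ref{end} apply to this one-dimensional operator, with uniform constants. There is no variable $x'$, one takes $G=0$ and an increasing $v$, and the singularity at $s=0$ only improves the coercivity. The dimension matters only in Proposition \ref{weyl} and in the deduction of \eqref{B1}, which we do not use. For $n=1$, \eqref{loc} is the Bohr--Sommerfeld count, and the sum of errors in \eqref{errs} is $\cO(L)$. Also $\omega'(E)=(\nu/\pi)|\ln E|+\cO(1)$ for $E>0$.

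Fix a small $\eta>0$. By Proposition \ref{count} with $\lambda=\sqrt L$, there are $a=(1-2\eta+o(1))\eps$ and $b=(1-\eta+o(1))\eps$ such that the number of resonances with real part in $]a,b[$ is
\[
(2\pi h)^{-1}(\nu/\pi)L\,(b-a)(1+o(1)).
\]
By (C), their widths add up to at least $(2\pi h)^{-1}\nu a(b-a)(1+o(1))$. So one of them, $z_0$, satisfies
\begin{equation}\label{z0}
0<\Re z_0<(1-\eta/2)\eps,\qquad y:=|\Im z_0|\ge(1-3\eta)\pi\eps/L .
\end{equation}
By (A), $y=\cO(\eps/L)$.

\emph{Step 2: a lower bound on the Wronskians.} Let $\Lambda$ stay in a bounded interval $[0,\Lambda_1]$. Consider the following solutions of $-h^2u''+(U_\Lambda-z)u=0$:
\begin{itemize}
\item $u_0$ decays at $s=0$;
\item $u_1$ decays along the ray $1+(1+i\theta)\R_+$;
\item $u_2$ vanishes at $s_2=\frac35+2i\theta$;
\item $u_3$ decays along the ray $1+(1-i\theta)\R_+$.
\end{itemize}
Let $W_{jk}=h(u_ju_k'-u_j'u_k)$, where the Cauchy data $(u_j,hu_j')$ have length $1$ at $s=1$. Normalizing at another fixed point changes $|W_{jk}|$ by a factor $e^{\cO(1/h)}$. We claim that
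\begin{equation}\label{W01}
|W_{01}|\ge e^{-C/h}\quad\text{for }|z-z_0|\le h^2,\text{ outside discs of total radius }\cO(h^{n+3}).
\end{equation}

We use the basic fact of the complex WKB method \cite{Fe}. Call a path \emph{increasing} if a continuous branch $k$ of $(U_\Lambda-z)^{1/2}$ satisfies $\Re(k\,ds)\ge c|ds|$ along it. Suppose that the direction of $(u,hu')$ at the initial point stays away from that of $(1,-k)$, or that the path comes from infinity and $u$ decays there. Then $u$ grows exponentially along the path, and $hu'/u=k+o(1)$ at every later point. Being increasing is stable under small changes of $z$ and $\Lambda$.

We have $\Im U_\Lambda<0$ on the open ray defining $u_1$. So this ray, run from infinity down to $1$, is increasing when $z$ is real and $U_\Lambda(1)-z=\Lambda-z>0$.

Suppose first that $\Lambda\ge\Lambda_0$, for a fixed $\Lambda_0>0$. Then $hu_1'/u_1=-\sqrt\Lambda+o(1)$ at $s=1$. If $W_{01}$ tended to $0$, then $u_0$ would grow exponentially to the left of $1$. This contradicts Green's formula, which gives $|\Im z|\int_0^1|u_0|^2ds\le h$. So \eqref{W01} holds in this case.

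Now let $\Lambda\le\Lambda_0$ and $|z|<r_2$, with $\Lambda_0,r_2$ small. For $z=\Lambda=0$ we have $k=\pm i\xi$, where $\xi=(1-1/s)(1-1/(2s))^{1/2}$. The function $\xi$ is negative on $]\frac12,1[$, decreases on $]\frac12,\frac35[$ and increases on $]\frac35,\infty[$. Its continuation through $\Im s>0$ has $\Im\xi<0$ on $]0,\frac12[$. It follows, for small $\theta$, that the following polygonal paths are increasing:
\[
\tfrac14\to s_2,\qquad2+i\theta\to\tfrac45+i\theta\to s_2,\qquad2+i\theta\to2,\qquad s_2\to\tfrac35 .
\]
The first two show that $hu_0'/u_0$ and $hu_1'/u_1$ are bounded at $s_2$. The third and its conjugate show that $u_1$ and $u_3$ are transversal at $s=2$. Thus
\[
|W_{02}|,\ |W_{12}|,\ |W_{13}|\ge e^{-C/h}.
\]
For $\Im z\le-h$ the self-adjoint resolvent has norm at most $1/h$, and its kernel is built from $u_0u_3/(hW_{03})$. So $|W_{03}|\ge e^{-C/h}$ there as well. Pl\"ucker's identity reads
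\begin{equation}\label{pl}
W_{01}W_{23}=W_{02}W_{13}(1-e^\psi),\qquad e^\psi=\frac{W_{03}W_{12}}{W_{02}W_{13}} .
\end{equation}
The cross-ratio $e^\psi$ does not depend on the normalizations. So $\psi$ is holomorphic in $\{|z|<r_2,\ \Im z<-h\}$, and $\Re\psi=\cO(1/h)$.

Fix $z_*=-\delta_1-i\delta_2$ with $0<\delta_2\ll\delta_1\ll r_2$, and decrease $\Lambda_0$ accordingly. For $z=z_*$ all compact real intervals are increasing paths, in both directions. We continue $u_0$ along the real axis to $s=1$, and $u_2$ along $s_2\to\frac35\to1$. Both arrive with $hu'/u=(\Lambda-z_*)^{1/2}+o(1)$. We continue $u_1$ along its ray, and $u_3$ along $2\to1$. Both arrive with the opposite value. Hence $\Re\psi(z_*)\to+\infty$.

Choose the branch with $|\Im\psi(z_*)|\le\pi$. Then $|\psi|\le h^{-3}$ in $\{|z|<r_2/2,\ \Im z<-2h\}$. For each integer $|l|\le h^{-3}$, the function $\ln\big(8h^{-3}/|\psi-2\pi il|\big)$ is positive and superharmonic in that domain, and is $\cO(|\ln h|)$ at $z_*$. The disc $|z-z_0|\le y/8$ has harmonic measure at least $cy$ as seen from $z_*$. So the function is $\cO(|\ln h|/y)$ at some point of this disc. By Cartan's minimum modulus theorem, it is $\cO(|\ln h|^2/y)$ in the disc, outside discs of total radius $h^{n+6}$. Since $h\le\eps^2$, we have $|\ln h|^2/y=o(1/h)$. Taking the union over $l$, we get $|1-e^\psi|\ge e^{-1/h}$ outside discs of total radius $\cO(h^{n+3})$. With \eqref{pl} and $|W_{23}|\le1$, this proves \eqref{W01}.

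\emph{Step 3: smoothing.} We distort $P$ and $P^0$ radially along a fixed smooth contour, which is real for $s\le1$ and follows the ray of $u_1$ for $\Re s\ge\frac32$. Let $0\le W\in C_0^\infty(]\frac14,\infty[)$ satisfy $V_1+W>0$ for $s\le2$. The distorted operators $P+W-z$ and $P^0+W-z$ are uniformly elliptic, with inverses $R,R^0=\cO(1)$ for small $z$. As in Proposition \ref{reduc}, the resonances are the singular points of $1-WR1_W$ and $1-WR^01_W$ respectively. Agmon's estimate in $s_0\le s\le\frac14$ gives
\[
1_W(R-R^0)1_W=\cO(e^{-c(s_0)/h}),\qquad c(s_0)\to\infty\ \text{ as }s_0\to0 .
\]

The inverse of $1-WR^01_W$ is $1+W(P^0-z)^{-1}1_W$. In the channels $\Lambda\ge\Lambda_1$, with $\Lambda_1$ large, we have $WR^0=\cO(1/\Lambda)$, so this inverse is bounded. In each of the other $\cO(h^{1-n})$ channels its norm is at most $e^{C/h}/|W_{01}|$. By \eqref{W01} there is a circle around $z_0$, of radius at most $h^2$, on which the full inverse is $\cO(e^{C/h})$. Here $C$ does not depend on $s_0$ or $\eta$. Fix $s_0$ with $c(s_0)>C$. By the operator version of Rouch\'e's theorem \cite{GS}, $P$ has a resonance inside the circle. Since $\eta$ is arbitrary in \eqref{z0}, this gives the lower bound in Theorem \ref{sharp}. The upper bound is Theorem \ref{main} (A). \qed

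\appendix
\section{A weighted estimate for the FBI transform}\label{app}

Estimates of the following kind go back to \cite{HeSj}; see also \cite{Ma}. We include a proof because our coefficients are analytic only near $K$. Let
\[
Tu(x,\xi)=c_h\int e^{\frac ih(x-y)\cdot\xi-\frac1{2h}(x-y)^2}u(y)\,dy,
\]
normalized so that Plancherel's formula reads
\begin{equation}\label{planch}
\int|Tu(x,\xi)|^2d\xi=(\pi h)^{-n/2}\int e^{-(x-y)^2/h}|u(y)|^2dy .
\end{equation}
Let $G\in C_0^\infty(\R^{2n};\R)$ be supported over the compact set $K$, and put $\cT=e^{-\theta G/h}T$.

\begin{lemma}\label{fbi}
Let $\mathcal P=\sum_{|\alpha|\le2}a_\alpha(x)(hD)^\alpha$ and $\mathbf p=\sum a_\alpha\xi^\alpha$. Assume that the $a_\alpha$ are uniformly bounded and Lipschitz on $\R^n$, and extend to uniformly bounded holomorphic functions in a fixed complex neighborhood of $K$. Then for small $\theta$ and $h$,
\[
\big\|\cT\mathcal Pu-\mathbf p(\rho+\theta\nabla G+i\theta H_G)\,\cT u\big\|\le C\sqrt h\,\|\langle\xi\rangle^2\cT u\| .
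\]
\end{lemma}

\begin{proof}
For $\rho=(x,\xi)$ put $y_\rho=x+\theta(G_x'+iG_\xi')$. Let $\eta\in\mathbb C^n$. Completing the square and expanding $G$ to first order, we get
\[
\big|\cT\big(e^{\eta\cdot(y-y_\rho)}u\big)(\rho)\big|\le e^{h|\eta|^2}\,\big|\cT u(x+h\Re\eta,\xi-h\Im\eta)\big| .
\]
Cauchy's formula on the torus $|\eta_j|^2=\beta_j/h$ then gives
\begin{equation}\label{mom}
\big\|\cT\big((y-y_\rho)^\beta u\big)(\rho)\big\|_{L^2(d\rho)}\le(e^2h|\beta|)^{|\beta|/2}\|\cT u\| .
\end{equation}
For bounded $\beta$ this also holds, up to a constant, with a weight $\langle\xi\rangle$ on both sides. Integration by parts turns $(hD)^\alpha$ under $\cT$ into multiplication by $(\xi+i(x-y))^\alpha+\cO(h)$. We expand this polynomial at $y=y_\rho$, and \eqref{mom} proves the lemma for $\mathcal P=(hD)^\alpha$. It remains to show that
\[
\|\cT(au)-a(y_\rho)\cT u\|\le C\sqrt h\,\|\cT u\|
\]
for each coefficient $a$. Note that $\|u\|\le e^{C\theta/h}\|\cT u\|$. Fix a small $\delta>0$.

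Where $\dist(x,K)\ge\delta$ we have $G=0$ and $y_\rho=x$. By \eqref{planch} and the Lipschitz bound, this region contributes at most $C\sqrt h\,\|u\|_{L^2(\dist(\cdot,K)>\delta/2)}+Ce^{-c/h}\|u\|$. By \eqref{planch} again, this is $\cO(\sqrt h)\|\cT u\|$ for small $\theta$.

Where $\dist(x,K)<\delta$, we expand $a(y)$ at $y_\rho$ to the order $k=[\sigma/h]$, with $\sigma$ small. By \eqref{mom}, the terms of orders $1\le j<k$ contribute $\sum_j(Chj)^{j/2}\|\cT u\|=\cO(\sqrt h)\|\cT u\|$. The remainder is at most $(C|y-y_\rho|)^k$ for all real $y$. Its product with $e^{-(x-y)^2/4h}$ is at most $(C(\theta+\sqrt\sigma))^k\le e^{-k}$. We estimate its contribution by the Cauchy--Schwarz inequality on $\supp G$, and by \eqref{planch} elsewhere. It is at most $Ch^{-n}e^{(C\theta-\sigma)/h}\|u\|$, which is negligible when $\theta\ll\sigma$.
\end{proof}

\end{document}
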